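# A short proof of the Graeber–Schwer recursions for shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorems of Graeber and Schwer's *Shadows in Coxeter groups* are recursions for the end alcoves of positively folded galleries in an affine Coxeter complex. Their substance is that these sets do not depend on the choice of a reduced word. We deduce this from a two-case lemma on subsets of the group. The complete proof takes about a page and rests only on the fact that length counts separating walls. It uses no word property, dihedral analysis, buildings or Hecke algebras.

## 1. The theorem

Let $(W,S)$ be an affine Coxeter system, not necessarily irreducible, with length function $\ell$. Let $W_0$ be its finite Weyl group, and let $z\mapsto\bar z$ be the homomorphism $W\to W_0$ given by the linear part. We identify elements of $W$ with alcoves. For $z\in W$ and $s\in S$, let $H(z,s)$ be the wall between the adjacent alcoves $z$ and $zs$. It is the wall of the reflection $zsz^{-1}$.

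A *direction* $\varphi$ is a chamber at infinity. Choose a vector $\xi$ in the corresponding open Weyl chamber, so that $\xi$ is parallel to no wall. The *$\varphi$-positive side* of a wall is the side containing $N\xi$ for all large $N$, and the other side is *negative*. The group $W$ acts on directions through $W_0$. An element $g$ maps the $\varphi$-positive side of $H$ to the $g\varphi$-positive side of $gH$.

The *valuation* $v_\varphi(z)$ is a signed count of the walls separating $z$ from $1$. Such a wall counts $+1$ if $z$ is on its positive side and $-1$ otherwise.

A *gallery of type* $w=(s_1,\dots,s_n)$ is a sequence of alcoves $c_0,\dots,c_n$ with $c_i\in\{c_{i-1}s_i,\ c_{i-1}\}$. Step $i$ is a *fold* if $c_i=c_{i-1}$. The gallery is *$\varphi$-positively folded* if, at each fold, $c_{i-1}$ is on the $\varphi$-positive side of $H(c_{i-1},s_i)$. Put
$$E_\varphi(c,w)=\{\text{end alcoves of $\varphi$-positively folded galleries of type $w$ starting at $c$}\}.$$

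For $x\in W$ with reduced word $w$, and for $a\in W_0$, the *shadow* and *partial shadow* are
$$\operatorname{Sh}_\varphi(x)=E_\varphi(1,w),\qquad \operatorname{Sh}^a_\varphi(x)=\{z\in\operatorname{Sh}_\varphi(x):\bar z=a\}.$$

These are the shadows of [GS]. There the galleries are produced from the unfolded one by reflecting tails. Reflecting the tail at step $i$ changes the set of folds only at $i$, so this produces exactly the $2^n$ galleries of type $w$ starting at $1$.

**Theorem (Graeber–Schwer).** *Let $\varphi$ be a direction, $x,y\in W$ and $s\in S$.*

**(A)** *For every alcove $c$, the set $E_\varphi(c,w)$ is the same for all reduced words $w$ of $x$. In particular, $\operatorname{Sh}_\varphi(x)$ is well defined.*

**(B)** *If $\ell(xs)<\ell(x)$, then*
$$\operatorname{Sh}_\varphi(x)=\operatorname{Sh}_\varphi(xs)\,s\ \cup\ \{z\in\operatorname{Sh}_\varphi(xs):v_\varphi(zs)<v_\varphi(z)\}.$$

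**(C)** *If $\ell(sx)<\ell(x)$, then*
$$\operatorname{Sh}_\varphi(x)=\begin{cases}s\operatorname{Sh}_{s\varphi}(sx)\cup\operatorname{Sh}_\varphi(sx)&\text{if }v_\varphi(s)<0,\\ s\operatorname{Sh}_{s\varphi}(sx)&\text{if }v_\varphi(s)>0.\end{cases}$$

**(D)** *If $\ell(xy)=\ell(x)+\ell(y)$ and $a\in W_0$, then*
$$\operatorname{Sh}^a_\varphi(xy)=\bigcup_{b\in W_0}\operatorname{Sh}^b_\varphi(x)\cdot\operatorname{Sh}^{b^{-1}a}_{b^{-1}\varphi}(y).$$

Parts (B) and (C) are Theorem 7.1 of [GS], and (D) is Theorem 7.3. These are the main results of that paper. They presuppose (A), which carries the difficulty, so we prove all four parts.

## 2. Earlier proofs and what is new

I know of three earlier routes to (A).

1. **Braid moves.** Graeber and Schwer use the Matsumoto–Tits word property to reduce to a single braid move [GS, Proposition 5.4]. They then determine the shadow of the longest element of a dihedral subgroup [GS, Lemma 5.5]. One inclusion is an induction on folds, and the other is a three-case construction of galleries. They note that braid invariance also follows from [MST, Proposition 4.33]. Their proof of (B) also uses a lemma on the behaviour of $v_\varphi$ under arbitrary reflections [GS, Lemma 4.33].

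2. **Buildings.** In a thick building of type $(W,S)$, the shadow is the image under a retraction of the alcoves at Weyl distance $x$ from the base alcove. See [MNST, §3.4], and also [PRS, APV]. This route needs the existence of a thick building of each type, the theory of retractions, and the lifting of folded galleries.

3. **Hecke algebras.** For a suitable distant alcove $d$, the set $d^{-1}\operatorname{Sh}_\varphi(x)$ is the support of $T_{d^{-1}}T_x$ in the Iwahori–Hecke algebra with parameter $q>1$. This is implicit in [Ra, Gö, APV]; see [KM] for the multivalued product given by such supports. This route needs the existence of the Hecke algebra with its standard basis, a theorem that already contains the word independence.

The contribution of this note is a direct proof that needs none of these results. It borrows two ideas.

- Replacing a chamber at infinity by a distant alcove is standard; see [Gö, §2.3].
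- Playing left operators against right operators comes from the construction of the Hecke algebra in [Bo, Ch. IV, §2, Exercise 23] and [Hu, §§7.1–7.3]. There one checks a commutation relation, with coefficients, in six cases, and then builds the algebra from it.

The simplification is to apply the second idea directly to sets of alcoves. The commutation then has two cases, neither of which needs a computation. There is no algebra to construct and no cancellation of coefficients to exclude. The outcome is formula (2) below, which expresses the shadow of $x$ without using any word for $x$.

Given (A), we obtain (B)–(D) by cutting a gallery in two, as in [GS]. We do this once for all three parts, and the reflection lemma for $v_\varphi$ is not needed.

## 3. The proof

We use the following textbook fact ([Hu, §§4.4–4.5], [AB, Chapter 3]):

> The number of walls separating two alcoves $y$ and $z$ is $\ell(y^{-1}z)$.

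In particular, $H(z,s)$ is the only wall separating $z$ from $zs$. Now $\ell(zs)$ counts the walls between $1$ and $zs$, and $\ell(tz)$ counts those between $t$ and $z$. Comparing each count with $\ell(z)$ gives, for $s,t\in S$:

**(R)** $\ell(zs)-\ell(z)$ is $-1$ if $H(z,s)$ separates $z$ from $1$, and $+1$ otherwise.

**(L)** $\ell(tz)-\ell(z)$ is $-1$ if $H(1,t)$ separates $z$ from $1$, and $+1$ otherwise.

### 3.1. The lemma

For $s,t\in S$, define operators on subsets $X\subseteq W$ by
$$R_sX=Xs\cup\{z\in X:\ell(zs)<\ell(z)\},\qquad L_tX=tX\cup\{z\in X:\ell(tz)<\ell(z)\}.$$

**Lemma.** *We have $L_tR_s=R_sL_t$. Consequently, if $u=t_1\cdots t_m$ and $x=s_1\cdots s_n$ are reduced expressions, then*
$$R_{s_n}\cdots R_{s_1}\{u\}=L_{t_1}\cdots L_{t_m}\{x\}.\tag{1}$$

*Proof.* Both operators preserve unions, so it suffices to check commutation on a singleton $\{z\}$.

Suppose $tz=zs$. Then left multiplication by $t$ and right multiplication by $s$ both swap $z$ and $zs$. So $L_t$ and $R_s$ restrict to the same operator on the subsets of $\{z,zs\}$, and an operator commutes with itself.

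Suppose $tz\ne zs$. Then $H(1,t)\neq H(z,s)$, so $z$ and $zs$ lie on the same side of $H(1,t)$. By (L),
$$\ell(tzs)-\ell(zs)=\ell(tz)-\ell(z),\qquad\text{equivalently}\qquad \ell(tzs)-\ell(tz)=\ell(zs)-\ell(z).$$
Thus neither multiplication affects whether the other one lowers the length. Hence
$$L_tR_s\{z\}=PzQ=R_sL_t\{z\},$$
where $P$ is $\{t,1\}$ if $\ell(tz)<\ell(z)$ and $\{t\}$ otherwise, and $Q$ is $\{s,1\}$ if $\ell(zs)<\ell(z)$ and $\{s\}$ otherwise.

Finally, length increases at every step along a reduced word. So $\{u\}=L_{t_1}\cdots L_{t_m}\{1\}$ and $\{x\}=R_{s_n}\cdots R_{s_1}\{1\}$, and commuting the operators gives (1). ∎

### 3.2. Proof of (A)

Let $n=\ell(x)$. Consider the finitely many walls $H(z,s)$ with $s\in S$ and $\ell(c^{-1}z)<n$. These include the wall of every step of every $n$-step gallery from $c$. For large $N$, the point $-N\xi$ lies strictly on the negative side of all of them. Fix an alcove $d$ containing such a point, and fix a reduced expression $d^{-1}c=t_1\cdots t_m$.

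For these pairs $(z,s)$, the alcove $z$ is on the positive side of $H(z,s)$ exactly when this wall separates $z$ from $d$. By (R), applied to $d^{-1}z$, this means $\ell(d^{-1}zs)<\ell(d^{-1}z)$. So, after translation by $d^{-1}$, the permitted steps of type $s$ are exactly those made by $R_s$.

For any reduced word $w=(s_1,\dots,s_n)$ of $x$, the Lemma therefore gives
$$E_\varphi(c,w)=d\cdot R_{s_n}\cdots R_{s_1}\{d^{-1}c\}=d\cdot L_{t_1}\cdots L_{t_m}\{x\}.\tag{2}$$
The right-hand side does not depend on $w$, because $d$ and $t_1,\dots,t_m$ were chosen before $w$. ∎

### 3.3. Proof of (B), (C) and (D)

The only wall that contributes differently to $v_\varphi(z)$ and $v_\varphi(zs)$ is $H(z,s)$. If $z$ is on its positive side, the two contributions are $(1,0)$ or $(0,-1)$, so $v_\varphi(zs)<v_\varphi(z)$. Otherwise the roles of $z$ and $zs$ are exchanged. Hence
$$E_\varphi(z,(s))=\begin{cases}\{zs,z\}&\text{if }v_\varphi(zs)<v_\varphi(z),\\ \{zs\}&\text{if }v_\varphi(zs)>v_\varphi(z).\end{cases}\tag{3}$$

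Positive folding is a condition on individual steps. So, for any words $w$ and $w'$,
$$E_\varphi(c,ww')=\bigcup_{z\in E_\varphi(c,w)}E_\varphi(z,w').\tag{4}$$

Translating galleries by $z$ gives $E_\varphi(z,w')=z\,E_{z^{-1}\varphi}(1,w')$. If $\ell(xy)=\ell(x)+\ell(y)$, reduced words for $x$ and $y$ concatenate to a reduced word for $xy$. In that case (A) and (4) give
$$\operatorname{Sh}_\varphi(xy)=\bigcup_{z\in\operatorname{Sh}_\varphi(x)}z\operatorname{Sh}_{z^{-1}\varphi}(y).\tag{5}$$

**(B)** In (4), take $c=1$, a reduced word $w$ for $xs$, and $w'=(s)$. Then $ww'$ is a reduced word for $x$. Substitute (3).

**(C)** Apply (5) to the product $x=s\cdot(sx)$. By (3) and $v_\varphi(1)=0$, the set $\operatorname{Sh}_\varphi(s)$ is $\{s,1\}$ if $v_\varphi(s)<0$ and $\{s\}$ if $v_\varphi(s)>0$.

**(D)** Group the terms of (5) according to $b=\bar z$. Then $z^{-1}\varphi=b^{-1}\varphi$, and a product $zz'$ has linear part $a$ exactly when $z'$ has linear part $b^{-1}a$.

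This completes the proof of the Theorem. ∎

## 4. An example and three consequences

Nothing in this section is needed for the proof.

**Example.** In type $\tilde A_1$, let the base alcove be $[0,1]$, let $s$ and $t$ be the reflections in $0$ and $1$, and let $\varphi=+\infty$. For $x=st$ and $c=1$ we may take $d=st=[-2,-1]$. Formula (2) gives
$$\operatorname{Sh}_\varphi(st)=st\cdot L_tL_s\{st\}=st\cdot\{1,t,tst\}=\{st,s,t\}.$$
These are the ends of the three positively folded galleries, which have no fold, a fold at step 2, and a fold at step 1, respectively.

**Strong braid invariance.** The two sides of a braid relation are reduced words for the same element. Since (A) holds for every starting alcove, (4) shows that $E_\varphi(c,w)$ is unchanged by a braid move on any word $w$, reduced or not. This holds for every direction, so [GS, Proposition 5.4] follows in full.

**Other Coxeter groups.** Let $(W,S)$ be any Coxeter system with $S$ finite. Give each wall one positive and one negative side, in such a way that any finitely many negative sides have an alcove in common. This condition, taken from [Gö, §2.3], is $W$-invariant and supplies the alcove $d$ in §3.2. So the proof above gives (A), (B), (C) and (5) for all such orientations.

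**Wall crossing.** In any Coxeter group, let $\operatorname{Sh}_{[d]}(x)$ be the shadow for the orientation in which the alcove $d$ is on the negative side of every wall. Formula (2) applies with this $d$. If $\ell(ds)>\ell(d)$, prefixing $s$ to a reduced word for $d^{-1}$ gives one for $(ds)^{-1}$. Therefore
$$\operatorname{Sh}_{[ds]}(x)=ds\cdot L_s\big(d^{-1}\operatorname{Sh}_{[d]}(x)\big)=\operatorname{Sh}_{[d]}(x)\ \cup\ dsd^{-1}\big(\operatorname{Sh}_{[d]}(x)\cap D\big),$$
where $D$ is the set of alcoves on the same side of $H(d,s)$ as $ds$, and the second equality uses (L). This is the alcove form of the recursion that Milićević, Naqvi, Schwer and Thomas proved for affine groups [MNST, Theorem 1.1 and §4].
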